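\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sP}{\mathscr P}
\newcommand{\sE}{\mathscr E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bU}{\mathbf U}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Vs}{V^{\mathrm s}(\theta)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title[Boundedness of maps from curves to stacks]{A boundedness theorem for maps from curves to algebraic stacks}
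\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a complex reductive group $G$ acting on an affine scheme $V$, Chang, Guo, Li, Li and Zhou proved that generically stable maps of fixed degree from a curve to $[V/G]$ are bounded. We prove this with $[V/G]$ replaced by any algebraic stack of finite type with affine diagonal over a Noetherian base. The stack need not be a quotient or have a moduli space, and stable points may have unipotent stabilizers. For maps with a constant generic value, our hypothesis is necessary and sufficient. For reductive quotients we also find the optimal slope bounds, and we extend boundedness to sources of any dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $k$ be an algebraically closed field of any characteristic.

Let $C$ be a smooth connected projective curve over $k$. Let $G$ be an affine group scheme of finite type acting on a separated scheme $V$ of finite type, and let $\theta$ be a character of $G$. A map $C\to[V/G]$ is a pair $(\sP,\sigma)$, where $\sP$ is a principal $G$-bundle and $\sigma$ is a section of $\sP\times_GV$. Its degree is the degree of the line bundle $\sP\times_Gk_\theta$.

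When $k=\mathbb C$, $G$ is reductive and $V$ is affine, Chang, Guo, Li, Li and Zhou \cite{CGLLZ} proved that the generically stable pairs of fixed degree are bounded. This is the finiteness statement on which quasimap theory \cite{CKM} rests. Their proof uses canonical reductions and the semistability of associated bundles, so it depends on reductivity and on the characteristic. We show that the theorem depends on neither.

For general $G$ and $V$, let $\Vs$ be the union of the open sets $V_t=\{t\ne0\}$, where $t$ runs over the semi-invariants of weight $m\theta$, $m\ge1$, such that
\begin{itemize}
\item some invariant morphism $V_t\to\mathbb A^n$ has single orbits as its nonempty geometric fibers, and
\item no stabilizer of a geometric point of $V_t$ contains $\Gm$.
\end{itemize}
For reductive $G$ and affine $V$ this is the usual GIT stable locus. We call $(\sP,\sigma)$ a quasimap if $\sigma$ meets $\sP\times_G\Vs$.

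\begin{theo}[Simplified version]\label{thm:simple}
For any $k,G,V,\theta$ as above and any integer $d$, the quasimaps from $C$ of degree at most $d$ are bounded. In particular, so are their underlying principal bundles.
\end{theo}

The general statement involves no group action. It uses the following notion of stability.

\begin{defi}\label{def:stable}
Let $\cF$ be an algebraic stack of finite type with affine diagonal over an algebraically closed field $K$, and let $L$ be a line bundle on $\cF$. An integral closed substack $\cZ\subset\cF$ is
\begin{itemize}
\item of type \textup{(a)} if $\dim H^0(\cZ,L^m)\ge2$ for some $m\ge1$;
\item of type \textup{(b)} if, for some $m\ge1$ and $t\in H^0(\cZ,L^m)$, the open substack $\cZ_t=\{t\neq0\}$ is isomorphic to $BH$ for a group scheme $H$ containing no $\Gm$.
\end{itemize}
A point $x\in\cF(K)$ is $L$-stable if every integral closed substack containing $x$ is of type \textup{(a)} or \textup{(b)}.
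\end{defi}

Let $S$ be a Noetherian scheme. A \emph{family of curves} is a proper flat algebraic stack $\cC\to S$ with finite diagonal whose geometric fibers $\cC_s$ are reduced of pure dimension one. Families of twisted nodal curves are examples. The degree of a line bundle on an irreducible component of $\cC_s$ is its degree on a finite cover by a smooth projective curve, divided by the degree of the cover.

\begin{theo}\label{thm:main}
Let $\cC\to S$ be a family of curves. Let $\phi:\cX\to\cY$ be a morphism of algebraic stacks, both of finite type and with affine diagonal over $S$. Let $L$ be a line bundle on $\cX$, and let $\cU\subset\cX$ be an open substack whose geometric points are $L$-stable in their fibers of $\phi$. Let $d\in\mathbb Z$, and let $\fS$ be a collection of maps $f:\cC_s\to\cX_s$, for varying geometric points $s$ of $S$, such that
\begin{itemize}
\item each $f$ sends the generic points of $\cC_s$ into $\cU$,
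\item each $f^*L$ has degree at most $d$ on every irreducible component, and
\item the collection of maps $\phi\circ f$ is bounded.
\end{itemize}
Then $\fS$ is bounded.
\end{theo}

Boundedness is defined in Definition~\ref{def:bounded}. The third condition is empty when $\cY=S$. The main theorem of \cite{CGLLZ}, which is formulated for LG-quasimaps, follows by taking $\cY=B\Gm$ over $\mathbb C$; see the end of Section~\ref{sec:main}.

We recall the other results closest to Theorem~\ref{thm:main}. Halpern-Leistner and Fernandez Herrero \cite{HH} construct moduli of semistable gauged maps from smooth curves to $[V/G]$, which include spaces of quasimaps. They already work over a Noetherian base, with $G$ geometrically reductive and $V$ projective over affine. Di Lorenzo and Inchiostro \cite{DI} construct proper stacks of quasimaps to quotients by reductive groups that have a projective good moduli space, in characteristic zero. For targets with finite diagonal, boundedness relative to the coarse space is proved in \cite{Ols} and \cite[Appendix~C]{AOV}, under Deligne--Mumford or tameness assumptions.

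Theorem~\ref{thm:main} assumes no quotient presentation, reductivity, tameness or moduli space. For instance, it gives boundedness for targets like those of \cite{DI} without the quotient hypothesis.

\begin{coro}\label{cor:gms}
Let $\cX$ be of finite type with affine diagonal over $k$, with a projective good moduli space $\phi:\cX\to Y$, and let $L$ be a line bundle on $\cX$. Let $\cU$ be an open substack of relatively GIT stable points. This means that each geometric point of $\cU$ has finite stabilizer and is a closed point of $\cF_t$, where $\cF$ is its fiber over $Y$ and $t$ is some section of a positive power of $L|_{\cF}$. Then the maps from the fibers of a family of curves to $\cX$ that send the generic points into $\cU$, and have degree at most $d$ on each component for both $L$ and $\phi^*\cO_Y(1)$, are bounded.
\end{coro}

When the generic value of the maps is fixed, Definition~\ref{def:stable} is exactly the right condition.

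\begin{theo}\label{thm:converse}
Let $\cX$ be of finite type with affine diagonal over $k$, let $L$ be a line bundle on $\cX$, and let $x\in\cX(k)$. Let $\fS_x(d)$ be the set of maps $f:C\to\cX$ that send the generic point to $x\in|\cX|$ and have $\deg f^*L\le d$. The following are equivalent:
\begin{enumerate}
\item $\fS_x(d)$ is bounded for every $d$;
\item $\fS_x(0)$ is bounded;
\item the reduced closure of $x$ is of type \textup{(b)}.
\end{enumerate}
If $\cX=[V/G]$ with $G$ reductive and $V$ affine, and $L$ is given by $\theta$, these conditions hold if and only if $x\in\Vs$.
\end{theo}

We do not claim a converse when the generic value varies, and none holds. For example, maps from $C$ to a curve of genus two are bounded in characteristic zero, although no point of that curve is stable for the trivial line bundle.

For reductive quotients we can also give the best possible bounds, on sources of any dimension. Let $G$ be reductive and $V$ affine. Let $\Lambda$ be the set of nontrivial cocharacters $\lambda$ of $G$ such that $\lim_{u\to0}\lambda(u)x$ exists for some $x\in\Vs$. For a nonzero representation $E$, let $w_E(\lambda)$ be the least weight of $\lambda$ on $E$, and put
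\[
 m(E)=\min_{\lambda\in\Lambda}\frac{w_E(\lambda)}{\langle\theta,\lambda\rangle}.
\]
We put $m(E)=0$ if $\Lambda$ is empty. Let $X$ be a smooth connected projective variety of dimension $n$, with degrees and slopes measured by a very ample class $h$. Quasimaps from $X$ are defined as for curves.

\begin{theo}\label{thm:slopes}
Let $G$ be reductive and $V$ affine.
\begin{enumerate}
\item Every quasimap $(\sP,\sigma)$ from $X$ of degree $d$ satisfies
\[
 \mu_{\min}(\sP\times_GE)\ge m(E)\,d .
\]
If $\Lambda\ne\emptyset$, then on every $X$ equality is attained for arbitrarily large $d$.
\item Suppose $n\ge2$ and $E$ is faithful. For any $d$ and $c$, the quasimaps from $X$ of degree at most $d$ with $\mathrm{ch}_2(\sP\times_GE)\cdot h^{n-2}\ge c$ are bounded. The condition on $\mathrm{ch}_2$ cannot be omitted.
\end{enumerate}
\end{theo}

\subsection{An example}
Our method can be seen when $G=GL_2$ acts on $2\times2$ matrices by left multiplication and $\theta=\det$. A quasimap of degree $d$ is an injection $\cO_C^{2}\to\sE$ into a bundle of rank two and degree $d$. The divisor $D$ of its determinant lies in a bounded family, and away from $D$ the quasimap is constant.

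Near a point of $D$ with local coordinate $z$, the quasimap is given by a matrix $A$ over $k[[z]]$ such that $z^dA^{-1}$ has no pole. If $A'\equiv A\pmod{z^{d+1}}$, then $A'A^{-1}\in GL_2(k[[z]])$, so $A$ and $A'$ define the same quasimap. Hence a quasimap is determined by $D$ and finitely many jets, and boundedness follows. No Harder--Narasimhan filtration has been used, and the space of matrices served only as a smooth atlas of the target.

In general, we use the sections in Definition~\ref{def:stable} to cut down the target until it is generically a classifying stack. We then show that a map is determined by a finite jet in an atlas. This is in the spirit of Greenberg's approximation theorem \cite{Gre} and of the gluing construction of Beauville and Laszlo \cite{BL}.

For nonreductive groups, it is not enough to ask for closed orbits and finite stabilizers. Let a Borel subgroup $G\subset SL_2$ act on $V=SL_2$ by translation, with $\theta$ trivial. The action is free and its orbits are closed. But $[V/G]=\mathbb P^1$, so the maps of $\theta$-degree zero are unbounded, and so are their bundles.

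\medskip
Section~\ref{sec:prep} collects formal properties of boundedness. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its consequences, assuming one key lemma. Section~\ref{sec:optimal} proves Theorems~\ref{thm:converse} and~\ref{thm:slopes}. The key lemma is proved in Section~\ref{sec:key}.

\section{Preparation on sections of stacks}\label{sec:prep}

Stacks are algebraic, quasi-separated, and of finite type over a Noetherian base. A geometric point of $S$ is a morphism $s:\Spec k\to S$, where $k$ is any algebraically closed field.

Let $\cC\to S$ be a proper flat stack, and let $\cX\to\cC$ be a morphism with affine diagonal. Write $\Sec(\cX/\cC)$ for the collection of pairs $(s,\sigma)$, where $s$ is a geometric point of $S$ and $\sigma$ is a section of $\cX_s\to\cC_s$.

\begin{defi}\label{def:bounded}
A subcollection $\fS\subset\Sec(\cX/\cC)$ is bounded if there are an $S$-scheme $T$ of finite type and a section $\sigma_T$ over $\cC_T$ with the following property. For every $(s,\sigma)\in\fS$ there is a lift $y$ of $s$ to $T$ such that $\sigma\cong\sigma_y$.
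\end{defi}

Maps to an $S$-stack are treated as sections of its product with $\cC$, and principal $G$-bundles as maps to $BG$. For $T\to S$, let $\fS_T$ consist of the pairs $(y,\sigma)$ with $y$ a lift of $s$ and $(s,\sigma)\in\fS$.

\begin{lemm}\label{lem:local}
Suppose that every geometric point of $S$ lifts to some $S$-scheme $T$ of finite type for which $\fS_T$ is bounded. Then $\fS$ is bounded.
\end{lemm}
\begin{proof}
The images of these schemes $T$ are constructible and cover $S$. The constructible topology is compact, so finitely many of them cover $S$. By the Nullstellensatz, a geometric point lying in the image of $T$ lifts to $T$.
\end{proof}

Given $s:\Spec k\to S$, the field $k$ is the union of its finitely generated subalgebras over an affine open subset of $S$. So any finite diagram of stacks and coherent sheaves over $s$ is defined over an integral affine $S$-scheme $T$ of finite type. We can choose $T$ so that the usual properties of the diagram persist, such as flatness, properness, finiteness, smoothness, surjectivity, and being radicial or empty \cite[Appendix~B]{Ryd}. By Lemma~\ref{lem:local}, in proving boundedness we may fix $s$ and replace $S$ by such a $T$. We call this \emph{spreading out}.

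\begin{lemm}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item If $\cX\to\cC$ is affine, its sections are represented by a scheme that is affine and of finite type over $S$.
\item Let $q:\cC'\to\cC$ be finite, flat and surjective. If $q^*\fS$ is bounded, then so is $\fS$.
\item If $\cC$ has a finite flat cover by a scheme finite over $S$, then $\Sec(\cX/\cC)$ is bounded.
\end{enumerate}
\end{lemm}
\begin{proof}
Part (1) is \cite[Theorem~2.3 and Remark~2.5]{HR}. It applies in particular to the isomorphisms between two sections of any $\cX\to\cC$ with affine diagonal.

For (2), let $\sigma'$ over $\cC'_T$ bound $q^*\fS$. By (1), the isomorphisms between the two pullbacks of $\sigma'$ to $\cC'\times_{\cC}\cC'$ form a $T$-scheme of finite type. The cocycle condition defines a closed subscheme of it. Over this subscheme $\sigma'$ descends to a family that bounds $\fS$.

For (3), we may assume that $S$ is affine and, by (2), that $\cC$ is a finite $S$-scheme. Choose a smooth surjection $W\to\cX$ with $W$ affine. Each $\cC_s$ is Artinian with algebraically closed residue fields, so each section lifts to $W$. Now apply (1) to $W$.
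\end{proof}

A \emph{smooth family} is a smooth projective morphism of schemes $C\to S$ whose geometric fibers are connected curves. As in \cite{CGLLZ}, descent reduces the problem to such families.

\begin{lemm}\label{lem:smooth}
Let $\cC\to S$ be a family of curves. After spreading out from any geometric point, there are finitely many smooth families $C_j\to S$ and finite morphisms $q_j:C_j\to\cC$ with the following property. A collection $\fS\subset\Sec(\cX/\cC)$ is bounded whenever all the $q_j^*\fS$ are bounded.
\end{lemm}
\begin{proof}
First let $S$ be a geometric point. Let $\nu:\tilde\cC\to\cC$ be the normalization. Let $\cN\subset\cC$ and $\tilde\cN\subset\tilde\cC$ be defined by the conductor, so that
\begin{equation}\label{eq:conductor}
 0\to\cO_{\cC}\to\nu_*\cO_{\tilde\cC}\oplus\cO_{\cN}\to\nu_*\cO_{\tilde\cN}\to0
\end{equation}
is exact. The smooth stack $\tilde\cC$ has a finite cover by a scheme \cite[Theorem~2.7]{EHKV}. After normalizing and discarding isolated points, this cover is a disjoint union of smooth projective curves $C_j$. It is flat, since its source and target are regular of the same dimension.

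The stack $\cN$ has a quasi-finite flat cover by an affine scheme \cite[Tag~06MF]{Stacks}. As $\cN$ has dimension zero and finite diagonal, both this scheme and the covering map are finite.

Spread out these data so that all the stacks are proper and flat over $S$ and \eqref{eq:conductor} is exact. The sequence then stays exact after any base change $T\to S$. Thus each smooth affine chart of $\cC_T$ is the spectrum of a fiber product of rings along a surjection. Such a spectrum is a pushout in the category of quasi-separated algebraic stacks \cite[Theorem~1.8]{AHHR}.

By smooth descent, a section over $\cC_T$ therefore amounts to a section over $\tilde\cC_T$, a section over $\cN_T$, and an isomorphism between them over $\tilde\cN_T$. These three data are bounded by parts (2), (3) and (1) of Lemma~\ref{lem:formal}, respectively.
\end{proof}

Each $q_j$ maps the fibers of $C_j$ onto irreducible components of the fibers of $\cC$, with uniformly bounded degree. Using the Picard schemes of the $C_j$, we see in particular that line bundles on the $\cC_s$ are bounded if their degrees on the components are bounded in absolute value.

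We will also use two elementary facts. First, let $t$ be a section of a line bundle $M$ on a stack $\cX$, and let $\mathcal G$ be coherent. Then any section of $\mathcal G$ over $\cX_t$, multiplied by a high power $t^N$, extends to a section of $\mathcal G\otimes M^N$ over $\cX$.

Second, let $C'\to C$ be an \'etale morphism of schemes that is an isomorphism over a closed subscheme $D$. We call $C'$ an \emph{\'etale neighborhood} of $D$. Then sections of a stack over $C'$ and over $C\setminus D$ glue along any isomorphism over $C'\setminus D$. This is \'etale descent, because $C'\times_CC'$ is covered by the diagonal and the part over $C\setminus D$, both of which are open.

\section{The boundedness of generically stable maps}\label{sec:main}

Let $C\to S$ be a smooth family. A \emph{boundary} is a relative effective Cartier divisor $D\subset C$ meeting every fiber. We write $C^\circ=C\setminus D$, and $\cX^\circ$ for the restriction of $\cX\to C$ to $C^\circ$.

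A group scheme $\bU$ is \emph{split unipotent} if it has a filtration $\bU=\bU_0\supset\dots\supset\bU_n=1$ in which $\bU_i$ is the kernel of a homomorphism $\bU_{i-1}\to\mathbb G_a$ that admits a scheme-theoretic section $u_i$.

The proof of the next lemma occupies Section~\ref{sec:key}.

\begin{lemm}\label{lem:key}
Let $C\to S$ be a smooth family with boundary $D$, and let $\cX\to C$ have affine diagonal. Suppose there are morphisms
\[
 B\bU\longrightarrow\cX_1\longrightarrow\cX^\circ
\]
over $C^\circ$, where $\bU$ is split unipotent over $C^\circ$, the first morphism is finite, radicial and surjective, and the second is finite \'etale of constant degree $r\ge1$. Then $\Sec(\cX/C)$ is bounded.
\end{lemm}

Note that nothing is assumed about the fibers of $\cX$ over $D$.

\begin{prop}\label{prop:sections}
Let $C\to S$ be a smooth family, let $\cX\to C$ have affine diagonal, and let $L$ be a line bundle on $\cX$. Let $\cU\subset\cX$ be an open substack whose geometric points are $L$-stable in their fibers over $C$. Then the collection $\fS$ of sections $\sigma$ with $\sigma^{-1}(\cU)\ne\emptyset$ and $\deg\sigma^*L\le d$ is bounded.
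\end{prop}
\begin{proof}
Say that $\cX$ has \emph{size at most $e$} if there is a smooth surjection $W\to\cX$ from a scheme of finite type such that $\dim W_\eta\le e$ for the generic point $\eta$ of every fiber of $C\to S$. We use induction on $e$, for all $S,C,\cX,L,\cU,d$ at once. For $e=-1$ there are no sections. The size bound and the hypothesis on $\cU$ are preserved by base change on $S$, by finite covers of $C$, and by passing to closed substacks of $\cX$.

\smallskip
\emph{Step 1: reduction to an integral generic fiber.}
Fix a geometric point $s$, and let $K$ be an algebraic closure of the function field of $C_s$. Any finite diagram over $K$ is defined over a dense open subset of a finite cover of $C_s$. We may spread out this cover and, by Lemma~\ref{lem:formal}(2), replace $C$ by it. This multiplies $d$ by a constant. So we may assume that any finite diagram over $K$ is defined over $C^\circ$ for some boundary $D$, with its properties preserved. This includes upper bounds on the fiber dimension of a morphism of schemes, since the locus in the source where such a bound fails is closed and commutes with base change.

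In particular, we may assume that the reduced irreducible components of $\cX_K$ come from closed substacks of $\cX$ that cover $\cX^\circ$. A section over an integral curve factors through one of these substacks. Treating each in turn, we may assume that $\cZ=\cX_K$ is integral.

If $\cZ$ misses $\cU$, we may assume that $\cX^\circ$ misses $\cU$, and then $\fS$ is empty. Otherwise $\cZ$ is of type (a) or (b). The map $W_K\to\cZ$ is open and $\cZ$ is integral. Hence a nonzero section of a line bundle on $\cZ$ vanishes on no component of $W_K$, and its zero locus in $W_K$ has dimension at most $e-1$.

\smallskip
\emph{Step 2: type \textup{(a)}.}
Choose linearly independent $t_0,t_1\in H^0(\cZ,L^m)$. We may assume that they extend to sections of $L'=L^m(ND)$ on $\cX$. Consider the projection
\[
 \{(w,[a_0:a_1])\in W\times\mathbb P^1: a_1t_0(w)=a_0t_1(w)\}\longrightarrow C\times\mathbb P^1 .
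\]
Its fibers over $\mathbb P^1_K$ have dimension at most $e-1$. We may assume the same over $C^\circ\times\mathbb P^1$.

For $\sigma\in\fS$, let $a=[a_0:a_1]$ be the map to $\mathbb P^1$ defined by $[\sigma^*t_0:\sigma^*t_1]$. If both sections vanish identically, let $a$ be any constant map. In both cases $a_1\sigma^*t_0=a_0\sigma^*t_1$ and $\deg a\le\max(0,md+N\deg D)$.

The maps $a$ satisfying this degree bound are parametrized by an $S$-scheme $T$ of finite type. For the universal map, the equation $a_1t_0=a_0t_1$ defines a closed substack $\cX'\subset\cX_T$ of size at most $e-1$. Every member of $\fS$ factors through $\cX'$ at some point of $T$. So $\fS$ is bounded by induction.

\smallskip
\emph{Step 3: type \textup{(b)}.}
Choose $t\in H^0(\cZ,L^m)$ with $\cZ_t\cong BH$, where $H$ contains no $\Gm$. The smooth connected affine group $\bU=H^0_{\mathrm{red}}$ contains no nontrivial torus. Hence it is unipotent, and it is split since $K$ is algebraically closed. In the chain
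\[
 B\bU\longrightarrow BH^0\longrightarrow BH,
\]
the first map has fiber $H^0/\bU$, so it is finite, radicial and surjective. The second is finite \'etale.

We may therefore assume that $t$ extends to a section of $L'=L^m(ND)$ on $\cX$, that $\cX_t$ satisfies the hypothesis of Lemma~\ref{lem:key} over $C^\circ$, and that the zero locus of $t$ has size at most $e-1$. The members of $\fS$ with $\sigma^*t=0$ are then bounded by induction.

For the others, the divisor of $\sigma^*t$ has degree at most $md+N\deg D$. Let $T$ be the Hilbert scheme of effective divisors with this degree bound, and let $\Delta\subset C_T$ be the universal divisor. Let $\cX'\to\cX_T$ be the affine morphism parametrizing isomorphisms $L'\cong\cO(\Delta)$ that carry $t$ to the canonical section. Each remaining $\sigma$ lifts to $\cX'$ at the point of $T$ given by its divisor.

Away from $\Delta$ we have $\cX'=(\cX_t)_T$. So Lemma~\ref{lem:key} applies to $\cX'\to C_T$ with the boundary $D_T+\Delta$. It bounds the lifts, and hence the remaining members of $\fS$.
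\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cC_T\to\cY$ be a family bounding the maps $\phi\circ f$. Every $f\in\fS$ comes from a section of $\cX\times_{\cY}\cC_T\to\cC_T$ at some point of $T$. This morphism has affine diagonal, and its geometric fibers are geometric fibers of $\phi$. By Lemmas~\ref{lem:local} and~\ref{lem:smooth}, it suffices to bound the pullbacks of these sections to the smooth families $C_j$. The pullbacks meet the preimage of $\cU$, and their $L$-degrees are bounded above. So Proposition~\ref{prop:sections} applies.
\end{proof}

In the applications we use the following remark. If $t\in H^0(\cZ,L^m)$ and $\cZ_t$ has a nonconstant regular function, then $\cZ$ is of type (a). Indeed, the function equals $t'/t^N$ for a section $t'$ on $\cZ$ and some $N\ge1$, and $t',t^N$ are linearly independent.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The stack $[V/G]$ has affine diagonal. Let $L$ be the line bundle given by $\theta$. Let $x$ be a geometric point of one of the sets $V_t$ defining $\Vs$, and let $\cZ$ be an integral closed substack containing $x$. If $\cZ_t\to\mathbb A^n$ is nonconstant, then $\cZ$ is of type (a). Otherwise $\cZ_t$ is reduced and has a single point. It is then $B\Aut(x)$, so $\cZ$ is of type (b). Thus $x$ is $L$-stable, and Theorem~\ref{thm:main} applies with $\cY=\Spec k$.
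\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gms}]
Every point of $Y$ is $\cO_Y(1)$-stable, so the induced maps to $Y$ are bounded by Theorem~\ref{thm:main}. It remains to check that a geometric point $x$ of $\cU$ is $L$-stable in its fiber $\cF$.

Choose $t$ as in the statement, and let $\cZ\subset\cF$ be an integral closed substack containing $x$. We may assume that all functions on $\cZ_t$ are constant. The stack $\cZ_t$ is affine over $\cF$, hence cohomologically affine, so its functions separate disjoint closed subsets \cite[Theorem~4.16]{Alp}. Thus $x$ lies in the closure of any other rational point $x'$ of $\cZ_t$. This would give $\dim\Aut(x')<\dim\Aut(x)=0$. Hence there is no such $x'$, and $\cZ_t=B\Aut(x)$.
\end{proof}

Finally, we recover \cite[Theorem~1.2]{CGLLZ}. There a complex reductive group $\Gamma$ acts on an affine scheme $V$, the group $G$ is the kernel of a surjection $\epsilon:\Gamma\to\Gm$, and $\theta$ is the restriction of a character $\vartheta$ of $\Gamma$. The degrees for $\epsilon$ and $\vartheta$ are fixed on all components of a family of twisted curves. Let $\phi:[V/\Gamma]\to B\Gm$ be given by $\epsilon$, let $L$ be given by $\vartheta$, and let $\cU=[\Vs/\Gamma]$. The fibers of $\phi$ are $[V/G]$, so the hypothesis on $\cU$ was checked in the proof of Theorem~\ref{thm:simple}. The maps to $B\Gm$ are bounded by the remark after Lemma~\ref{lem:smooth}. Hence Theorem~\ref{thm:main} applies.

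\section{Optimality of the hypothesis and of the bounds}\label{sec:optimal}

For a reductive group acting on an affine scheme, we use the Hilbert--Mumford criterion in the following form \cite[Proposition~2.5]{King}. Consider the nontrivial cocharacters $\lambda$ for which $\lim_{u\to0}\lambda(u)x$ exists. Some semi-invariant of weight $N\chi$, $N\ge1$, is nonzero at $x$ if and only if $\langle\chi,\lambda\rangle\ge0$ for all these $\lambda$. The point $x$ is $\chi$-stable if and only if all these inequalities are strict.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\cZ$ be the reduced closure of $x$ and let $H=\Aut(x)$. Then $BH$ is open and dense in $\cZ$. Let $\partial$ be its reduced complement. All the maps in question factor through $\cZ$. So (3) implies (1), by Theorem~\ref{thm:main} applied to $\cZ$ and $\cU=BH$. Clearly (1) implies (2). Now assume (2).

Suppose that $H$ contains $\Gm$. After inverting this cocharacter if necessary, its weight on $L$ is at most zero. A line bundle $M$ of positive degree on $C$ then gives a map $f_M:C\to B\Gm\to BH$ belonging to $\fS_x(0)$. Extend a faithful representation of $H$ to a coherent sheaf $\mathcal G$ on $\cZ$, and regard it as a sheaf on $\cX$. Then $f_M^*\mathcal G=\bigoplus_iM^{w_i}$ with some $w_i\ne0$. These sheaves are unbounded as $\deg M\to\infty$, contrary to (2).

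Thus $H$ contains no $\Gm$. Its characters are therefore torsion, so $L^m|_{BH}$ has a nowhere vanishing section $t$ for some $m\ge1$.

Let $\gamma:B\to\cZ$ be a map from a smooth connected curve, not necessarily proper, such that $\gamma^{-1}(\partial)$ is a single point $b$. We claim that
\begin{equation}\label{eq:order}
 \ord_b\gamma^*t>0 .
\end{equation}
After passing to a finite cover of $B$ and shrinking it around a point over $b$, we may assume that the $H$-torsor on $B\setminus b$ is trivial. Fix $c\in C(k)$ and $n\ge1$. Using local coordinates at $b$ and $c$, choose an \'etale neighborhood $C'$ of $c$ and a map $C'\to B$ that pulls the divisor $b$ back to $nc$. Glue $C'\to B\to\cZ$ to the constant map $x$ on $C\setminus c$. The resulting map $f_n$ satisfies
\[
 m\deg f_n^*L=n\ord_b\gamma^*t,\qquad n\le\operatorname{length}f_n^{-1}(\partial)<\infty .
\]
The second relation shows that the $f_n$ are unbounded. By (2) they do not all lie in $\fS_x(0)$, which proves \eqref{eq:order}.

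Choose a smooth surjection $W\to\cZ$ from an affine scheme on which $L$ is trivial, and let $\tilde W$ be its normalization. Every closed point of $\tilde W$ over $\partial$ lies on an irreducible curve meeting the preimage of $BH$. By \eqref{eq:order}, the rational function $t$ has no polar divisor on $\tilde W$, so it is regular. By \eqref{eq:order} again, it vanishes at every point over $\partial$.

The conductor of $\tilde W\to W$ is supported over $\partial$, because $BH$ is smooth. Hence a power of $t$ lies in the conductor and is regular on $W$. It descends to $\cZ$, since $W\times_{\cZ}W$ is reduced and the preimage of $BH$ is dense in it. Its nonvanishing locus is $BH$. This proves (3).

For the last assertion, a point of $\Vs$ satisfies (1) by Theorem~\ref{thm:simple}. Conversely, (3) gives a semi-invariant $t$ of weight $m\theta$ on $\overline{Gx}$ whose nonvanishing locus is $Gx$. If a nontrivial $\lambda$ has a limit $x_0$ at $x$, then $\langle\theta,\lambda\rangle\ge0$. Equality would give $t(x_0)=t(x)\neq0$, so $x_0$ would be a point of $Gx$ fixed by $\lambda$. This is impossible since $H$ contains no $\Gm$. Hence $x\in\Vs$.
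\end{proof}

The next proof obtains a degree inequality from a semi-invariant that is nonzero at one point. This idea goes back to Ramanan and Ramanathan \cite{RR}, and Schmitt \cite{Sch} used it to bound decorated sheaves.

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
We first check that the minimum defining $m(E)$ exists. Embed $V$ in a representation and fix a maximal torus of $G$. The cocharacters of this torus that have a limit at a given point are the lattice points of a rational polyhedral cone. Only finitely many cones occur. At a stable point $\theta$ is positive on the nonzero lattice points of the cone, so the slice $\theta=1$ is a rational polytope, possibly empty. The concave function $w_E$ attains its minimum over these polytopes at a vertex. Thus $m(E)=b/a$ for some integers $a>0$ and $b$.

(1) Put $\sE=\sP\times_GE$ and $L_\theta=\sP\times_Gk_\theta$. Let $Q$ be a torsion-free quotient of $\sE$ of rank $r>0$. It is locally free on an open set $X_0$ whose complement has codimension at least two. Choose a closed point $p\in X_0$ at which $\sigma$ is stable. After trivializing $\sP$ and $\det Q$ at $p$, the section $\sigma$ and the surjection $\bigwedge^r\sE\to\det Q$ give a point
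\[
 (x,y)\in\Vs\times\textstyle\bigwedge^rE^\vee,\qquad y\ne0 .
\]
Let $G\times\Gm$ act on $V\times\bigwedge^rE^\vee$, with $\Gm$ scaling the second factor, and let $\chi(g,u)=u^a\theta(g)^{-rb}$.

Suppose that a cocharacter $(\lambda,j)$ has a limit at $(x,y)$. Then $\lambda$ is trivial or lies in $\Lambda$. Since $y\ne0$, the integer $j$ is at least as large as some weight of $\lambda$ on $\bigwedge^rE$. Therefore
\[
 j\ge r\,w_E(\lambda)\ge \frac{rb}{a}\langle\theta,\lambda\rangle,
\]
which says that $\langle\chi,(\lambda,j)\rangle\ge0$. So some semi-invariant of weight $N\chi$ is nonzero at $(x,y)$. It defines a nonzero section of
\begin{equation}\label{eq:effective}
 \bigl((\det Q)^a\otimes L_\theta^{-rb}\bigr)^N
\end{equation}
on $X_0$, and hence on $X$. Thus $a\deg Q\ge rbd$, which is the required inequality.

For equality, take $\lambda\in\Lambda$ attaining the minimum and a stable point $x$ at which it has a limit. Let $\sP$ be induced from $\cO_X(jh)$ by $\lambda$, where $j\ge1$. The map $u\mapsto\lambda(u)x$ extends to an equivariant map $\mathbb A^1\to V$. It turns a nonzero section of $\cO_X(jh)$ into a quasimap. This quasimap has $d=\langle\theta,\lambda\rangle jh^n$ and $\mu_{\min}(\sE)=w_E(\lambda)jh^n$.

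(2) A semi-invariant that is nonzero at $\sigma(p)$ shows that $c_1(L_\theta)$ is $\mathbb Q$-effective. So its degree lies in $[0,d]$. Applying (1) to $E$ and $E^\vee$ bounds $\mu_{\min}(\sE)$ from below and $\mu_{\max}(\sE)$ from above. In particular $\deg\sE$ takes finitely many values.

By \eqref{eq:effective} with $Q=\sE$, the class $a\,c_1(\sE)-b\dim(E)\,c_1(L_\theta)$ is also $\mathbb Q$-effective of bounded degree. Choose $l$ such that both $lh\pm K_X$ are ample. Then $|F\cdot K_X\cdot h^{n-2}|\le l\deg F$ for every $\mathbb Q$-effective class $F$. Hence $c_1(\sE)\cdot K_X\cdot h^{n-2}$ is bounded. By Riemann--Roch and the bound on $\mathrm{ch}_2$, the third coefficient of the Hilbert polynomial of $\sE$ is bounded below.

Reflexive sheaves on $X$ are bounded if $\mu_{\max}$ is bounded above, the first two coefficients of the Hilbert polynomial are fixed, and the third is bounded below. This is the theorem of Maruyama and Langer \cite[Theorem~4.4]{Lan}. So the bundles $\sE$ are bounded. Since $GL(E)/G$ and $V$ are affine, Lemma~\ref{lem:formal}(1) bounds first the reductions $\sP$ and then the sections $\sigma$.

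Finally, let $\ell\subset\mathbb P^2$ be a line, and for $j\geq0$ let $\sE_j^\vee$ be the kernel of a surjection $\cO^2\to\cO_\ell(j)$. The injections $\cO^2\to\sE_j$ are quasimaps of degree one for $GL_2$ acting on $2\times2$ matrices. They are unbounded, because $\mathrm{ch}_2(\sE_j)=\frac12-j$.
\end{proof}

\section{Proof for Lemma~\ref{lem:key}}\label{sec:key}

We may assume that $S$ is connected. Let $g$ be the genus of the fibers of $C\to S$.

\begin{lemm}\label{lem:reduce}
It suffices to prove Lemma~\ref{lem:key} when $\cX^\circ=B\bU$.
\end{lemm}
\begin{proof}
By Zariski's main theorem \cite[Th\'eor\`eme~16.5]{LMB}, a finite morphism to $\cX^\circ$ is the restriction of a finite morphism to $\cX$. So there is a finite $\cX'\to\cX$ that restricts to $B\bU\to\cX^\circ$. There is also a coherent $\cO_{\cX}$-algebra $\mathcal A$ whose spectrum restricts to $\cX_1$. The trace form trivializes $(\bigwedge^r\mathcal A)^{\otimes2}$ over $\cX^\circ$. Hence, for some $N$, the sheaf $(\bigwedge^r\mathcal A)^{\otimes2}(ND)$ has a global section $\delta$ that vanishes nowhere on $\cX^\circ$.

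Let $(s,\sigma)$ be a section and let $\eta$ be the generic point of $C_s$. The scheme $\eta\times_{\cX}\cX'$ is nonempty and finite over $\eta$, of uniformly bounded length. The residue field of one of its points defines a cover $C'\to C_s$ of bounded degree, with $C'$ smooth, connected and projective. The pullback of $\sigma$ to $C'$ lifts to $\cX'$, since $\cX'\to\cX$ is finite.

We now bound the genus of $C'$. Let $\mathcal B$ be the quotient of $\sigma^*\mathcal A$ by its torsion. It is a locally free algebra of rank $r$, and $\delta$ gives a nonzero section of $(\det\mathcal B)^2(ND)$. So
\[
 \chi(\mathcal B)\ge r(1-g)-\tfrac12N\deg D .
\]
The curve $\Spec\mathcal B$ is reduced. Its normalization has at most $r$ components, and their genera $g_i$ satisfy $\sum_i(1-g_i)\ge\chi(\mathcal B)$. Hence $g_i\le rg+\frac12N\deg D$. Since $B\bU\to\cX_1$ is radicial, $C'$ is purely inseparable over one of these components. The ground field is perfect, so $C'$ has the same genus as that component.

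By the theory of Hilbert schemes, all covers of bounded degree and genus occur as fibers of one finite flat morphism $\tilde C\to C_T$, where $T$ is of finite type over $S$ and $\tilde C\to T$ is a smooth family. The special case of Lemma~\ref{lem:key} bounds the sections of $\cX'\times_C\tilde C\to\tilde C$. By Lemma~\ref{lem:formal}(2), the sections of $\cX_T\to C_T$ whose pullbacks to $\tilde C$ lift to $\cX'$ are bounded. We have shown that every $\sigma$ is among them.
\end{proof}

From now on $\cX^\circ=B\bU$. Let $\xi$ be the section over $C^\circ$ given by the trivial torsor, so that $\Aut(\xi)=\bU$. By spreading out, we may assume that $S$ is affine, and that $D$ is contained in an affine open $C_1\subset C$ on which it is cut out by a function $z$.

Choose a smooth surjection $\pi_0:W_0\to\cX|_{C_1}$ with $W_0$ affine. Torsors under a split unipotent group over an affine scheme are trivial. So over $\{z\neq0\}\subset W_0$ there is an isomorphism $\tau_0:\pi_0\to\xi$. Put $W=W_0\times\mathbb A^n$, with coordinates $b_1,\dots,b_n$ on the second factor, and let $\pi:W\to\cX$ be the induced map. Over $\{z\ne0\}\subset W$ define
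\[
 \tau=u_n(z^{-2g}b_n)\cdots u_1(z^{-2g}b_1)\circ\tau_0:\ \pi\longrightarrow\xi .
\]

For a geometric point $s$, let $O_s$ be the $z$-adic completion of $\cO(C_{1,s})$, and let $F_s=O_s[1/z]$. The ring $O_s$ is a finite product of power series rings. An \emph{arc} at $s$ is a $C_1$-morphism $w:\Spec O_s\to W$. We say that $w$ \emph{presents} a section $\sigma$ over $C_s$ if there are isomorphisms
\[
 \alpha:\sigma|_{C_s^\circ}\to\xi,\qquad \beta:\sigma|_{O_s}\to\pi(w)
\]
such that $\alpha=\tau(w)\circ\beta$ over $F_s$.

\begin{lemm}\label{lem:present}
Every section is presented by an arc.
\end{lemm}
\begin{proof}
The curve $C_s^\circ$ is affine, so there is an isomorphism $\alpha_0:\sigma|_{C^\circ_s}\to\xi$. By Hensel's lemma there are a $C_1$-morphism $w_0:\Spec O_s\to W_0$ and an isomorphism $\beta:\sigma|_{O_s}\to\pi_0(w_0)$. Then $\alpha_0=v\circ\tau_0(w_0)\circ\beta$ for some $v\in\bU(F_s)$. We claim that
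\begin{equation}\label{eq:decomp}
 v=\gamma\,u_n(z^{-2g}b_n)\cdots u_1(z^{-2g}b_1)
 \quad\text{with }\gamma\in\bU(C_s^\circ),\ b_i\in O_s .
\end{equation}

Indeed, $H^1(C_s,\cO(2gD))=0$, which means that $F_s=\cO(C_s^\circ)+z^{-2g}O_s$. Accordingly, write the image of $v$ in $\mathbb G_a(F_s)$ as $a+z^{-2g}b_1$. Then $v=u_1(a)\,v_1\,u_1(z^{-2g}b_1)$ with $v_1\in\bU_1(F_s)$. Induction on $n$, applied to $v_1$, gives \eqref{eq:decomp}.

The arc $(w_0,b_1,\dots,b_n)$ now presents $\sigma$, with $\alpha=\gamma^{-1}\alpha_0$.
\end{proof}

\begin{lemm}\label{lem:determinacy}
There is an integer $N\ge1$, independent of $s$, with the following property. If arcs $w,w'$ at $s$ present $\sigma,\sigma'$ and $w\equiv w'\pmod{z^N}$, then $\sigma\cong\sigma'$.
\end{lemm}
\begin{proof}
The scheme $R=W\times_{\cX}W$ parametrizes isomorphisms $\pi(w)\to\pi(w')$. It is affine and of finite type over $W\times_{C_1}W$. Choose generators $r_1,\dots,r_l$ of its coordinate ring as an algebra over $\cO(W\times_{C_1}W)$. The formula
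\[
 \rho(w,w')=\tau(w')^{-1}\circ\tau(w)
\]
defines a section of $R\to W\times_{C_1}W$ over $\{z\ne0\}$. Choose $N\geq 1$ such that $\rho^*r_i=a_i/z^N$ for all $i$, with $a_i\in\cO(W\times_{C_1}W)$.

For any arc $w$, the isomorphism $\rho(w,w)$ is the identity, which is defined over $O_s$. Hence $a_i(w,w)\in z^NO_s$. If $w'\equiv w\pmod{z^N}$, it follows that $a_i(w,w')\in z^NO_s$. So $\rho(w,w')$ is also defined over $O_s$.

Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the two presentations. The isomorphism $\alpha'^{-1}\alpha:\sigma\to\sigma'$ over $C_s^\circ$ equals $\beta'^{-1}\rho(w,w')\beta$ over $F_s$, so it extends over $O_s$. The scheme of isomorphisms from $\sigma$ to $\sigma'$ is affine over $C_s$, and
\[
 \cO(C_{1,s})=\cO(C_{1,s})[1/z]\cap O_s .
\]
Hence $\alpha'^{-1}\alpha$ extends to an isomorphism over $C_s$.
\end{proof}

Fix this $N$. For $m\ge1$, let $J_m$ be the scheme of sections of $W\to C_1$ over the divisor $mD$. It is affine and of finite type over $S$, by Lemma~\ref{lem:formal}(1). An arc $w$ has an $m$-jet in $J_m$.

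\begin{lemm}\label{lem:algebraize}
For every arc $w$ there are an $S$-scheme $T$ of finite type, a section $\sigma_T$ over $C_T$, and an $S$-morphism $j:T\to J_N$ such that
\begin{itemize}
\item the image of $j$ contains the $N$-jet of $w$, and
\item for every geometric point $y$ of $T$, the section $\sigma_y$ is presented by an arc with $N$-jet $j(y)$.
\end{itemize}
\end{lemm}
\begin{proof}
Let $w$ be an arc at $s$. Over an excellent henselian discrete valuation ring, any solution of polynomial equations in the completion can be approximated to any order by a solution in the ring \cite{Gre}. Apply this at each point of $D_s$. We obtain an affine \'etale neighborhood $C'\to C_{1,s}$ of $D_s$ and a $C_1$-morphism $w':C'\to W$ with the same $N$-jet as $w$.

Spread these out to an \'etale neighborhood $C'\to C_{1,T}$ of $D_T$ and a morphism $w':C'\to W$. The restriction of $w'$ to $ND_T$ defines $j$. Glue $\pi(w')$ over $C'$ to $\xi$ over $C_T^\circ$ by means of $\tau(w')$, and call the result $\sigma_T$. For each $y$, the completion of $C'_y$ along $D_y$ is $\Spec O_y$. By construction, the restriction of $w'$ to it presents $\sigma_y$.
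\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The limit $J=\varprojlim J_m$ is an affine scheme, in general not of finite type. Its geometric points are exactly the arcs. For each arc, take $T$ and $j$ from Lemma~\ref{lem:algebraize}. The image of $j$ is constructible in $J_N$, and the preimages in $J$ of all these images cover $J$. The constructible topology of an affine scheme is compact, so finitely many of them cover $J$. Let $T$ now be the disjoint union of the corresponding finitely many schemes, with its section $\sigma_T$ and its map $j:T\to J_N$.

Let $(s,\sigma)$ be any section. By Lemma~\ref{lem:present} it is presented by an arc $w$. The $N$-jet of $w$ lies in the image of $j$, so it equals $j(y)$ for some lift $y$ of $s$ to $T$. Then $\sigma$ and $\sigma_y$ are presented by arcs with the same $N$-jet, and Lemma~\ref{lem:determinacy} gives $\sigma\cong\sigma_y$. Thus $\sigma_T$ bounds $\Sec(\cX/C)$.
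\end{proof}

\begin{thebibliography}{CGLLZ23}

\bibitem[AHHR24]{AHHR} J.~Alper, J.~Hall, D.~Halpern-Leistner and D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma 12 (2024); arXiv:2205.08623.

\bibitem[Alp13]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013), 2349--2402.

\bibitem[AOV11]{AOV} D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Twisted stable maps to tame Artin stacks}, J. Algebraic Geom. 20 (2011), 399--477.

\bibitem[BL95]{BL} A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 335--340.

\bibitem[CGLLZ23]{CGLLZ} H.-L.~Chang, S.~Guo, J.~Li, W.-P.~Li and Y.~Zhou, \emph{A boundedness theorem for principal bundles on curves}, arXiv:2312.11197.

\bibitem[CKM14]{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.

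\bibitem[DI24]{DI} A.~Di Lorenzo and G.~Inchiostro, \emph{Stable maps to quotient stacks with a properly stable point}, arXiv:2411.16141.

\bibitem[EHKV01]{EHKV} D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001), 761--777.

\bibitem[Gre66]{Gre} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966), 59--64.

\bibitem[HH23]{HH} D.~Halpern-Leistner and A.~Fernandez Herrero, \emph{The structure of the moduli of gauged maps from a smooth curve}, arXiv:2305.09632.

\bibitem[HR15]{HR} J.~Hall and D.~Rydh, \emph{General Hilbert stacks and Quot schemes}, Michigan Math. J. 64 (2015), 335--347; arXiv:1306.4118.

\bibitem[Kin94]{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[Lan04]{Lan} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

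\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Ols07]{Ols} M.~Olsson, \emph{A boundedness theorem for Hom-stacks}, Math. Res. Lett. 14 (2007), 1009--1021.

\bibitem[RR84]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem[Ryd15]{Ryd} D.~Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra 422 (2015), 105--147.

\bibitem[Sch04]{Sch} A.~H.~W.~Schmitt, \emph{Global boundedness for decorated sheaves}, Int. Math. Res. Not. (2004); arXiv:math/0405418.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
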